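\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathfrak H}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Jcal}{\mathcal J}
\newcommand{\Pcal}{\mathcal P}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{{\rm op}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Deviations of polynomials of a Gaussian process]{Deviations of polynomial functionals of a stationary Gaussian process}
\author{Claude}
\date{Autonomous unpublished manuscript}

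\begin{abstract}
Let $S_T=\int_0^Tf(X_t)\,\d t$, where $X$ is a stationary Gaussian process in discrete or continuous time and $f$ is a centred polynomial of degree at least three with positive leading coefficient. The variables $f(X_t)$ are dependent and have stretched exponential tails. We determine $\log\P(S_T>x_T)$ to leading order, with the exact constant, for all $x_T$ beyond the scale of the limit theorem. We treat short memory and, under a sign condition, long memory. The deviation is shared between a Gaussian background, one high peak and, for long memory, a plateau of macroscopic length. This proves the transitions predicted by Smith for the Ornstein--Uhlenbeck process and by Valov and Meerson for its fractional version. The method also gives a necessary and sufficient condition for Gaussian moderate deviations in Wiener chaos.
\end{abstract}

\maketitle

\section{Introduction}

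\subsection{The model}

Let $X=(X_t)_{t\in\T}$, with $\T=\Z$ or $\T=\R$, be a centred, measurable, stationary Gaussian process with unit variance and an even spectral density $s$, so that
$$
\rho(t)=\E[X_0X_t]=\int_\R \e^{\ii t\theta}s(\theta)\,\d\theta .
$$
If $\T=\Z$, then $s$ vanishes outside $[-\pi,\pi]$, the horizon $T$ is an integer, and integrals $\d t$ are sums, with $\int_0^T$ running over $0\le t<T$. Expand a centred polynomial $f$ in the monic Hermite polynomials, and put
$$
f=\sum_{r=m}^pc_rH_r,\qquad S_T=\int_0^Tf(X_t)\,\d t,\qquad V_T=\Var(S_T).
$$
Here $c_mc_p\ne0$, and $m\ge1$ is called the {\it Hermite rank}.

The typical behaviour of $S_T$ is classical. If $|\rho|^m$ is integrable, then $S_T/\sqrt T$ has a Gaussian limit, by the theorem of Breuer and Major \cite{BM83}. If $\rho(t)$ decays like $|t|^{-\alpha}$ with $m\alpha<1$, then the scale is $T^{1-m\alpha/2}$, and the limit is not Gaussian unless $m=1$ \cite{DM79,T79}.

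We are concerned with the events $\{S_T>x_T\}$ for $x_T$ beyond these scales. For $f$ of at most quadratic growth, exponential moments are available; see \cite{BrD97,DGW06}. For $p\ge3$, the tail of $f(X_0)$ is stretched exponential with exponent $2/p$. If the $X_t$ are independent, then the answer is due to Nagaev \cite{Na69} (see also \cite{BKLP}): small deviations are Gaussian, large ones are produced by a single summand, and the two mechanisms combine at one intermediate scale.

For dependent processes, several predictions have been made in the physics literature for the time average of $X_t^p$. Nickelsen and Touchette \cite{NT18} found the speed $T^{2/p}$ for the Ornstein--Uhlenbeck process at $x_T\asymp T$, and Meerson \cite{M19} argued that this extends to a class of non-Markovian Gaussian processes. Smith \cite{S22} predicted a first-order transition for the Ornstein--Uhlenbeck process at $x_T\asymp T^{p/(2p-2)}$. Valov and Meerson \cite{VM25} predicted that, for the fractional Ornstein--Uhlenbeck process with Hurst index $H$, the speed changes from $T^{2/p}$ to $T^{2-2H}$ at $H=1-1/p$.

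The rigorous results known to us cover parts of this picture. The scale $x_T\asymp T$ is treated in \cite{BBLZ,F24} for diffusions, including the Ornstein--Uhlenbeck process. Schulte and Th\"ale \cite{ST16} obtain Gaussian moderate deviations in a fixed Wiener chaos, in a range dictated by cumulant bounds. Lata\l a's theorem \cite{La06,AW15} gives two-sided tail bounds for every Gaussian polynomial, with unspecified constants in the exponent. Here we find the exact constant on all scales, without any Markov property.

\subsection{The main results}

We work under the following two hypotheses.

\medskip
\noindent{\bf Spectral Assumption.} {\it Either $s$ is bounded (short memory), in which case we put $\alpha=1$; or there are $\alpha\in(0,1)$ and $s_0>0$ such that $|\theta|^{1-\alpha}s(\theta)$ is bounded and tends to $s_0$ as $\theta\to0$ (long memory).}

\medskip
\noindent{\bf Growth Assumption.} {\it We have $p\ge3$ and $c_p>0$. In the case of long memory, $m$ is odd or $c_m>0$.}

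\medskip
This covers fractional Gaussian noise and the fractional Ornstein--Uhlenbeck process for every $H\in(0,1)$, with $\alpha=\min\{1,2-2H\}$. It also covers $f=H_p$ and $f(x)=x^p-\E[X_0^p]$ for all $p\ge3$.

Let $\HH$ be the real Hilbert space of all $\psi\in L^2(\R;\mathbb C)$ with $\psi(-\theta)=\overline{\psi(\theta)}$, with norm $|\psi|$. The Cameron--Martin shifts of $X$ are the paths
$$
h_\psi(t)=\int_\R\e^{\ii t\theta}\sqrt{s(\theta)}\,\psi(\theta)\,\d\theta,\qquad\psi\in\HH .
$$
Three strategies enter the result.

The {\it background} is always available. It is governed by $v_T=\Var\big(S_T-c_1\int_0^TX_t\,\d t\big)$, where $c_1=0$ if $m>1$.

The {\it peak} is available if $p\alpha\ge2$. It is governed by
\begin{equation}\label{kappa}
\kappa=\inf\Big\{\tfrac12|\psi|^2\colon c_p\int_0^\infty h_\psi(t)^p\,\d t\ge1\Big\}.
\end{equation}

The {\it plateau} is available for long memory, in the two cases
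$$
g(z)=\begin{cases}\sum_{r=m}^pc_rz^r&\mbox{if }p\alpha\le2,\\ c_mz^m&\mbox{if }m\alpha<2<p\alpha.\end{cases}
$$
For real $\phi(\tau)=\int\e^{\ii\tau\xi}\widehat\phi(\xi)\,\d\xi$ in the homogeneous Sobolev space $\dot H^{(1-\alpha)/2}(\R)\subset L^{2/\alpha}(\R)$, let $\Ecal(\phi)=\frac1{2s_0}\int|\xi|^{1-\alpha}|\widehat\phi(\xi)|^2\,\d\xi$. The plateau is governed by
\begin{equation}\label{Rdef}
R(z)=\inf\Big\{\Ecal(\phi)\colon\int_0^1g(\phi(\tau))\,\d\tau\ge z\Big\},\qquad z\ge0.
\end{equation}

We shall see that $\kappa$ and $R(z)$, $z>0$, are positive and finite. Define
\begin{equation}\label{Jdef}
J_T(x)=\begin{cases}
\displaystyle\min_{x_1+x_3=x}\Big[\frac{x_1^2}{2V_T}+\kappa x_3^{2/p}\Big]&\mbox{for short memory},\\[3mm]
\displaystyle\min_{x_1+x_2+x_3=x}\Big[\frac{x_1^2}{2v_T}+T^\alpha R\Big(\frac{x_2}T\Big)+\kappa x_3^{2/p}\Big]&\mbox{for long memory}.
\end{cases}
\end{equation}
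The $x_i$ are nonnegative. If a strategy is not available, then its variable and its term are omitted.

\begin{theorem}\label{main}
Under the Spectral Assumption and the Growth Assumption, let $x_T>0$ satisfy
\begin{equation}\label{xass}
x_T^2/(V_T+T)\to\infty .
\end{equation}
Then, as $T\to\infty$,
$$
\log\P(S_T>x_T)\sim-J_T(x_T).
$$
\end{theorem}

We record some special cases. If $\rho$ is integrable and $V_T\sim\sigma^2T$ with $\sigma>0$, then, for $z>0$,
\begin{equation}\label{smith}
\lim_{T\to\infty}T^{-\frac1{p-1}}\log\P\big(S_T>zT^{\frac p{2p-2}}\big)=-\min_{0\le y\le z}\Big[\frac{(z-y)^2}{2\sigma^2}+\kappa y^{2/p}\Big].
\end{equation}
The minimiser jumps away from $0$ at a critical value of $z$. For the Ornstein--Uhlenbeck process, this is the transition of \cite{S22}.

At the scale $T$ we obtain
\begin{equation}\label{LD}
-\log\P(S_T>zT)\sim\begin{cases}\kappa(zT)^{2/p}&\mbox{if }p\alpha>2,\\
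T^{\alpha}\min_{0\le y\le z}\big[R(z-y)+\kappa y^{2/p}\big]&\mbox{if }p\alpha=2,\\
T^\alpha R(z)&\mbox{if }p\alpha<2.\end{cases}
\end{equation}
These are the speeds predicted in \cite{M19,VM25}.

For $f=H_p$ and fractional Gaussian noise with $p\alpha>1$, Gaussian asymptotics hold at all multiples of $b_T\sqrt T$, where $b_T\to\infty$, exactly when $b_T^{2p-2}\ll T^{\min\{1,p\alpha-1\}}$.

The half-line in \eqref{kappa} may be replaced by the whole line if $p$ is even, but not in general. For odd $p$, a peak at an end of the time window can leave some of its negative part outside. For instance, if $\T=\R$, $p=3$ and $s$ is supported in $\{1\le|\theta|\le1.1\}$, then $\int_\R h_\psi^3\,\d t=0$ for all $\psi$, although $\kappa<\infty$.

Our second result concerns arbitrary Gaussian polynomials. Let $W$ be an isonormal process on a real separable Hilbert space, again denoted by $\HH$, with multiple integrals $I_r$ (see \cite{NP12}). For a fixed $p$, consider a sequence
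\begin{equation}\label{Fdef}
F=\sum_{r=1}^pI_r(A_r),\qquad A_r\in\HH^{\otimes r}\mbox{ symmetric}.
\end{equation}
We suppress the index of the sequence. For a partition $\Pcal$ of $\{1,\dots,r\}$ with $|\Pcal|$ blocks, let $\|A_r\|_\Pcal$ be the supremum of $\la A_r,\bigotimes_{Q\in\Pcal}\varphi_Q\ra$ over unit vectors $\varphi_Q\in\HH^{\otimes Q}$.

\begin{theorem}\label{MDP}
Let $\Var F=1$ and $b\to\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] For all $z>0$ and both signs, $b^{-2}\log\P(\pm F>zb)\to-z^2/2$.
\item[(ii)] For all $r\le p$ and all $\Pcal$ with at least two blocks, $b^{|\Pcal|-1}\|A_r\|_\Pcal\to0$.
\end{enumerate}
\end{theorem}

This is a moderate deviation counterpart of the fourth moment theorem \cite{NuP05}. It replaces the sufficient condition of \cite{ST16} by one that is also necessary.

\subsection{Outline of the proof}

The plan has a parallel in the work of Gantert, van der Hofstad and K\"onig \cite{GHK06} on random walk in random scenery, another sum of dependent stretched exponential variables. They split the sum into one large contribution and a remainder of which only the variance matters, and they show that intermediate contributions are negligible. They then price the large contribution by balancing its height against the time spent there.

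Their splitting rests on truncating conditionally independent variables, which we do not have. In its place, we let the large contribution be a Cameron--Martin shift. For $F$ as in \eqref{Fdef}, put
$$
\mu(\psi)=\sum_{r=1}^p\la A_r,\psi^{\otimes r}\ra,\qquad v=\Var\big(F-I_1(A_1)\big),
$$
so that $\mu(\psi)$ is the mean of $F$ after the shift $\psi$. The cost of reaching $x$ by a shift and an independent Gaussian remainder is
$$
\Jcal(x)=\inf\big\{\tfrac12(|\psi|^2+y^2)\colon\psi\in\HH,\ y\in\R,\ \mu(\psi)+y\sqrt v\ge x\big\}.
$$
The intermediate contributions are the terms that contain the noise at least once and the shift at least twice. Regarding $I_{r-i}(A_r)$ as a random element of $\HH^{\otimes i}$, we measure them by
$$
\Theta_{r,i}=\E\sup_{|\psi|\le1}\big|\la I_{r-i}(A_r),\psi^{\otimes i}\ra\big| .
$$
We view $A_2$ as a symmetric operator.

\begin{prop}\label{reduction}
Let $\beta\to\infty$ and $x>0$ be sequences with $\Jcal(2x)=O(\beta)$. Assume that
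\begin{gather}
\beta\Var F=O(x^2),\qquad\beta\|A_2\|_\op=O(x),\qquad\beta^3\tr A_2^4=o(x^4),\label{A1}\\
\beta^{i/2}\Theta_{r,i}=o(x)\qquad\mbox{for }2\le i<r\le p.\label{A2}
\end{gather}
Then, for every $\eps\in(0,1)$,
$$
\Jcal((1-\eps)x)-o(\beta)\le-\log\P(F>x)\le\Jcal((1+\eps)x)+o(\beta).
$$
\end{prop}

Formulas involving the shift alone go back to Borell and Ledoux (see \cite{Le90}) for a fixed polynomial. They are also the subject of nonlinear large deviations \cite{CD16}, where stochastic control was used by Eldan \cite{E18}. The use of the Hessian to obtain Gaussian behaviour comes from second order Poincar\'e inequalities \cite{C09}. Proposition~\ref{reduction} covers the situation in which both mechanisms act on the same scale, and it shows that their costs add.

To apply it, write $X_t=W(e_t)$ with $e_t(\theta)=\e^{-\ii t\theta}\sqrt{s(\theta)}$. Then $F=S_T$ has
\begin{equation}\label{kernels}
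A_r=c_r\int_0^Te_t^{\otimes r}\,\d t,\qquad\mu(\psi)=\sum_{r=m}^pc_r\int_0^Th_\psi(t)^r\,\d t,\qquad v=v_T .
\end{equation}

\begin{lemma}\label{hyp}
In the setting of Theorem~\ref{main}, let $F=S_T$, $x=x_T$ and $\beta=J_T(x_T)$. Then $\beta\to\infty$, and \eqref{A1} and \eqref{A2} hold.
\end{lemma}

It remains to balance height against duration. A shift of large height $z$ and duration $\ell$ costs about $z^2\ell^\alpha$ and yields about $z^p\ell$. For a given yield $x$ the cost is about $x^{2/p}\ell^{\alpha-2/p}$, which is smallest at $\ell\asymp1$ or at $\ell\asymp T$. This explains the peak and the plateau. The precise statement is as follows.

\begin{lemma}\label{var}
In the setting of Theorem~\ref{main}, $\Jcal(x_T)\sim J_T(x_T)$.
\end{lemma}

Section~\ref{sec-red} contains the proofs of Proposition~\ref{reduction} and Theorem~\ref{MDP}. Section~\ref{sec-proc} contains those of the two lemmas and of Theorem~\ref{main}. Section~\ref{sec-open} comments on the excluded cases. We pass to subsequences freely, and $c,C$ denote positive constants that may change from line to line. We use that all moments of the norm of a vector-valued Gaussian polynomial are comparable, with constants depending only on the degree and the orders (hypercontractivity, see \cite[Chapter~3]{dlPG99}).

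\section{Approximation by a shift and a Gaussian variable}\label{sec-red}

It suffices to prove Proposition~\ref{reduction} when each $F$ depends on finitely many coordinates. Indeed, for fixed $F$, project the kernels onto the first $N$ vectors of a basis and let $N\to\infty$. The resulting polynomials converge to $F$ in $L^2$, and all quantities in \eqref{A1} and \eqref{A2} converge. Their costs satisfy $\Jcal^N\ge\Jcal$ and $\limsup_N\Jcal^N(x')\le\Jcal(x'')$ for $x'<x''$. Since $\eps$ is arbitrary, a diagonal choice of $N$ gives the general case.

\subsection{An expansion along adapted shifts}

Let $\HH$ be finite-dimensional, let $B$ be a standard Brownian motion in $\HH$, and regard $F$ as a polynomial evaluated at $B_1$. A {\it control} is a progressively measurable $\HH$-valued process $u=(u_t)_{t\le1}$ with $\E\|u\|^2<\infty$. Here $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2([0,1];\HH)$. Put
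$$
U_t=\int_0^tu_{t'}\,\d t',\qquad Z_t=\E[\nabla F(B_1)\mid B_t]-A_1,\qquad\bar Z=\int_0^1Z_t\,\d t .
$$
By It\^o's formula, $F(B_1)-\la A_1,B_1\ra=\int_0^1\la Z_t,\d B_t\ra$. Hence $\E\|Z\|^2=v$. Moreover, $Z_0=0$ and $\d Z_t=\Gamma_t\,\d B_t$, where $\Gamma_t=\E[\nabla^2F(B_1)\mid B_t]$ is the derivative of $Z_t$ as a function of $B_t$. The symbols $O_\P$ and $o_\P$ denote bounds in probability.

\begin{lemma}\label{expansion}
Assume \eqref{A1} and \eqref{A2}, with $\beta\to\infty$, and fix $K>0$.
\begin{enumerate}
\item[(a)] $\|Z\|=\sqrt v+O_\P(x/\beta)$, and $\la\bar Z,\psi\ra=O_\P(|\psi|x/\beta)$ for deterministic $\psi$.
\item[(b)] For every sequence of controls, on the event $\{\|u\|^2\le K\beta\}$,
$$
F(B_1+U_1)=\mu(U_1)+(Z,u)+o_\P(x).
$$
\item[(c)] The supremum of $|\mu(\psi+\lambda\bar Z)-\mu(\psi)|$ over $|\psi|^2\le K\beta$ and $|\lambda|\le K\beta/x$ is $o_\P(x)$.
\end{enumerate}
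\end{lemma}

\begin{proof}
We have $\nabla^2F(B_1)=2A_2+\sum_{r\ge3}r(r-1)I_{r-2}(A_r)$. By \eqref{A2} with $i=2$, hypercontractivity and \eqref{A1},
\begin{equation}\label{hess}
\E\|\nabla^2F(B_1)-2A_2\|_\op=o(x/\beta),\qquad\varrho:=\big(\E\|\nabla^2F(B_1)\|_\op^2\big)^{1/2}=O(x/\beta).
\end{equation}
Jensen's inequality gives $\E\|\Gamma_t\|_\op^2\le\varrho^2$.

(a) The Gaussian Poincar\'e inequality gives $\E\la Z_t,\psi\ra^2\le\varrho^2|\psi|^2$, which proves the second claim. It also gives $\Var|Z_t|\le\varrho^2$. So $\|Z\|$ is within $\varrho$, in $L^2(\P)$, of the constant $(\int_0^1(\E|Z_t|)^2\,\d t)^{1/2}$. As $\E\|Z\|^2=v$, this constant is within $\varrho$ of $\sqrt v$.

(b) The binomial formula for Hermite polynomials gives, for all $\psi$ simultaneously,
$$
F(B_1+\psi)=F(B_1)+\mu(\psi)+\la Z_1,\psi\ra+\sum_{2\le i<r\le p}\binom ri\la I_{r-i}(A_r),\psi^{\otimes i}\ra .
$$
Take $\psi=U_1$. The first term is $O_\P(x/\sqrt\beta)$ by \eqref{A1}. On the given event, $|U_t|^2\le K\beta$ for all $t$, so the last sum is $o_\P(x)$ by \eqref{A2}. Integration by parts yields
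$$
\la Z_1,U_1\ra=(Z,u)+\int_0^1\la U_t,\Gamma_t\,\d B_t\ra .
$$
Stop the stochastic integral when $|U_t|^2$ exceeds $K\beta$. This does not change it on our event, and its second moment becomes at most $K\beta\varrho^2=o(x^2)$.

(c) Introduce the seminorms $N_r(\zeta)=\sup_{|\psi|\le1}|\la A_r,\psi^{\otimes(r-1)}\otimes\zeta\ra|$, so that $\E N_r(B_1)=\Theta_{r,r-1}$. Since $|\lambda\bar Z|\le K\beta\|Z\|/x=O_\P(\sqrt\beta)$, the mean value theorem bounds the supremum by
\begin{equation}\label{mvt}
O_\P(1)\sum_{r=1}^p\beta^{(r-1)/2}\,\frac\beta x\,N_r(\bar Z).
\end{equation}
By Jensen's inequality, $\E N_r(\bar Z)\le\E N_r(Z_1)$.

Let $G,G'$ be independent standard Gaussian vectors, $N$ a seminorm and $\Phi$ a polynomial map with $\E\Phi(G)=0$. The Maurey--Pisier inequality \cite[Theorem~2.2]{P86} states that $\E N(\Phi(G))\le\frac\pi2\E N(\nabla\Phi(G)G')$. For a fixed matrix $\Gamma$ of norm at most one, $G'$ has the law of $\Gamma G'$ plus an independent centred vector, so $\E N(\Gamma G')\le\E N(G')$. Therefore
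\begin{equation}\label{MP}
\E N(\Phi(G))\le\tfrac\pi2\,\E\|\nabla\Phi(G)\|_\op\;\E N(G).
\end{equation}
Applied to $Z_1$, this shows that the $r$th summand in \eqref{mvt} has expectation $O(\beta^{(r-1)/2}\Theta_{r,r-1})$. That is $o(x)$ for $r\ge3$ by \eqref{A2}, and for $r=1$ because $\Theta_{1,0}\le|A_1|=O(x/\sqrt\beta)$.

For $r=2$, apply \eqref{MP} to $Z_1-2A_2B_1$ instead. Using \eqref{hess}, \eqref{A1} and $\Theta_{2,1}\le\sqrt v$, we get
$$
\E N_2(Z_1)\le2(\tr A_2^4)^{1/2}+o(x/\beta)\sqrt v=o(x^2\beta^{-3/2}).
$$
Hence this summand has expectation $o(x)$ as well.
\end{proof}

\subsection{Proof of Proposition~\ref{reduction}}

The formula of Bou\'e and Dupuis \cite{BD98} states that, for bounded measurable $\varphi$,
\begin{equation}\label{BD}
-\log\E\e^{-\varphi(B_1)}=\inf_u\E\big[\tfrac12\|u\|^2+\varphi(B_1+U_1)\big],
\end{equation}
where the infimum is over all controls. We may assume that either $\beta v=o(x^2)$ or $\beta v\ge cx^2$. In the second case, $\|Z\|/\sqrt v\to1$ in probability by Lemma~\ref{expansion}(a).

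We first bound the probability from above. Let $L=\Jcal((1-\eps)x)=O(\beta)$ and $\varphi=L\mathbf 1_{\{F\le x\}}$, so that $\P(F>x)\le\E\e^{-\varphi(B_1)}$. By \eqref{BD}, it is enough to show that, for every sequence of controls,
\begin{equation}\label{goal}
\P\big(\tfrac12\|u\|^2<L,\ F(B_1+U_1)>x\big)\to0 .
\end{equation}
Work on this event. If $\beta v=o(x^2)$, put $y=0$ and $\psi=U_1$, and note that $(Z,u)=o_\P(x)$. Otherwise, project $u$ onto $Z$ and put
$$
y=\frac{(Z,u)}{\|Z\|},\qquad\psi=\int_0^1\Big(u_t-y\frac{Z_t}{\|Z\|}\Big)\d t=U_1-\frac y{\|Z\|}\bar Z .
$$
Then $|y|/\|Z\|\le C\beta/x$ with probability tending to one. In both cases $|\psi|^2+y^2\le\|u\|^2<2L$, so $\mu(\psi)+y\sqrt v<(1-\eps)x$ by the definition of $L$. On the other hand, Lemma~\ref{expansion} gives
$$
F(B_1+U_1)=\mu(\psi)+y\sqrt v+o_\P(x).
$$
This proves \eqref{goal}.

For the bound from below, choose deterministic $\psi,y$ with $\mu(\psi)+y\sqrt v\ge(1+\eps)x$ and
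$$
L':=\tfrac12(|\psi|^2+y^2)\le\Jcal((1+\eps)x)+1 .
$$
Take $u_t=\psi$ if $\beta v=o(x^2)$, and $u_t=\psi+yZ_t/\sqrt v$ otherwise. Since $\E Z_t=0$, we have $\frac12\E\|u\|^2\le L'$. By Lemma~\ref{expansion}(a), $\|u\|^2\le C\beta$ with probability tending to one, and $(Z,u)=y\sqrt v+o_\P(x)$. Parts (b) and (c) then show that $\P(F(B_1+U_1)>x)\to1$. Using \eqref{BD} with $\varphi=(L'+\beta)\mathbf 1_{\{F\le x\}}$, we obtain
$$
\P(F>x)+\e^{-L'-\beta}\ge\e^{-L'-o(\beta)},
$$
which completes the proof.\qed

\subsection{Proof of Theorem~\ref{MDP}}

Put $\Sigma_r(k)=\sum_\Pcal k^{|\Pcal|/2}\|A_r\|_\Pcal$, and let $G_1,\dots,G_r$ be independent standard Gaussian vectors. By \cite[Theorem~1]{La06} and \cite[Theorem~1.3]{AW15}, for $k\ge2$,
\begin{equation}\label{latala}
\|\la A_r,G_1\otimes\dots\otimes G_r\ra\|_{L^k}\asymp\Sigma_r(k),\qquad\|F\|_{L^k}\asymp\sum_{r=1}^p\Sigma_r(k).
\end{equation}
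The constants depend only on $p$, so the estimates extend to infinite dimension. Let $\beta=b^2$.

Assume (i). By \eqref{latala} and the Paley--Zygmund inequality, $\P(|F|\ge\frac12\|F\|_{L^k})\ge\e^{-C_0k}$. Fix $K\ge1$ and take $k=K\beta$. Comparison with (i) for $z=2\sqrt{C_0K}$ shows that eventually $\|F\|_{L^k}\le2zb$. By \eqref{latala},
$$
\limsup b^{|\Pcal|-1}\|A_r\|_\Pcal\le CK^{(1-|\Pcal|)/2}.
$$
Letting $K\to\infty$ gives (ii).

Assume (ii), and put $x=zb$. Then $b\|A_2\|_\op\to0$ and $\tr A_2^4\le\|A_2\|_\op^2$, so \eqref{A1} holds. The decoupling inequality for Gaussian chaos \cite[Section~4.2]{dlPG99} gives
$$
\Theta_{r,i}\le C\,\E\sup_{|\psi|\le1}|\la A_r,\psi^{\otimes i}\otimes G_{i+1}\otimes\dots\otimes G_r\ra| .
$$
Apply the first lower bound in \eqref{latala} conditionally on $G_{i+1},\dots,G_r$, and then the corresponding upper bound unconditionally. This yields $k^{i/2}\Theta_{r,i}\le C\Sigma_r(k)$. With $k=K\beta$, (ii) implies
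$$
\limsup\beta^{i/2}\Theta_{r,i}/b\le CK^{(1-i)/2}.
$$
Letting $K\to\infty$ gives \eqref{A2}.

Finally, (ii) gives $\mu(\psi)=\la A_1,\psi\ra+o(b)$ uniformly for $|\psi|=O(b)$. Since $|A_1|^2+v=1$, it follows that $\Jcal(z'b)\sim(z'b)^2/2$ for every $z'>0$. Proposition~\ref{reduction}, applied to $F$ and to $-F$, proves (i).\qed

\section{Estimates for the process, and the proof of Theorem~\ref{main}}\label{sec-proc}

\subsection{The peak and the plateau}

Let $q=2/\alpha$. For $|\psi|\le1$, the path $h=h_\psi$ satisfies, with norms taken over $\T$,
\begin{equation}\label{paths}
\|h\|_\infty\le1,\qquad\|h\|_q\le C,\qquad\|h(\cdot+\tau)-h\|_2^2\le C|\tau|^{1-\alpha}\quad(\tau\in\T).
\end{equation}
The first bound is the Cauchy--Schwarz inequality. The second is Plancherel's theorem if $\alpha=1$ and the Sobolev inequality if $\alpha<1$. The third follows from Plancherel's theorem and $|\e^{\ii\tau\theta}-1|^2s(\theta)\le C|\tau|^{1-\alpha}$. To pass from $\R$ to $\Z$, note that if the frequencies of $h$ lie in $[-\delta,\delta]$, then Bernstein's inequality gives, for $r\ge q$,
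\begin{equation}\label{sampling}
\Big|\sum_{n\in\Z}|h(n)|^r-\int_\R|h|^r\Big|\le r\int_\R|h|^{r-1}|h'|\le r\delta\int_\R|h|^r .
\end{equation}
For integer $r$, the same holds with $h^r$ on the left. By \eqref{paths} and H\"older's inequality,
\begin{equation}\label{Lr}
\int_0^T|h|^r\,\d t\le C(1+T^{1-r\alpha/2}),\qquad r\ge1 .
\end{equation}

\begin{lemma}\label{peak}
Let $p\alpha\ge2$. For $T\le\infty$, put $M_T=\sup_{|\psi|\le1}\int_0^Th_\psi^p\,\d t$. Then $M_\infty\in(0,\infty)$, $\kappa=\frac12(c_pM_\infty)^{-2/p}$ and $\limsup_{T\to\infty}M_T\le M_\infty$.
\end{lemma}

\begin{proof}
The $M_T$ are bounded, by \eqref{paths}. Translations and reflections of paths preserve $|\psi|$. So the integral of $h_\psi^p$ over any half-line, or over $\T$, is at most $M_\infty|\psi|^p$. Some $h_\psi^p$ has a nonzero integral over an interval, and hence over a half-line. Changing the sign of $\psi$ if necessary, we get $M_\infty>0$. The formula for $\kappa$ follows by homogeneity.

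For the last claim we use a splitting argument in the manner of Brezis and Lieb \cite{BL83}. Let $M^*=\limsup M_T$. Choose $|\psi_T|\le1$ whose paths $h_T$ satisfy $\int_0^Th_T^p\,\d t\to M^*$ along a sequence.

Suppose first that $|h_T(t_T)|\ge c$ for some $t_T\in[0,T)$. After translation by $t_T$, we may assume that $\psi_T$ converges weakly to some $\psi_*\ne0$, and that the window converges to a half-line or to $\T$. The paths of $\psi_T-\psi_*$ tend to zero pointwise and are bounded in $L^p$. Hence the mixed terms in the binomial expansion of $(h_{\psi_*}+h_{\psi_T-\psi_*})^p$ tend to zero in $L^1$. Also $\limsup|\psi_T-\psi_*|^2\le1-|\psi_*|^2$. Thus
$$
M^*\le M_\infty|\psi_*|^p+M^*(1-|\psi_*|^2)^{p/2}\le M_\infty|\psi_*|^2+M^*(1-|\psi_*|^2),
$$
and $M^*\le M_\infty$.

Suppose now that $\sup_{[0,T)}|h_T|\to0$. If $p>q$, then \eqref{paths} gives $M^*=0$. Let $p=q$, and split $h_T=h^<+h^>$ into the frequencies inside and outside $[-\delta,\delta]$. For fixed $\delta$, $\|h^>\|_2$ is bounded, while $\int_0^T|h_T|^{2p-2}\,\d t\to0$. Therefore
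$$
\int_0^T|h_T|^p\,\d t\le\Big(\int_0^T|h_T|^p\,\d t\Big)^{1-1/p}\|h^<\|_p+o(1).
$$
Moreover, $2\Ecal(h^<)\le\sup_{|\theta|\le\delta}|\theta|^{1-\alpha}s(\theta)/s_0$. Letting $\delta\to0$, and using \eqref{sampling} if $\T=\Z$, we obtain
$$
M^*\le\sup\Big\{\int_\R|\phi|^p\colon2\Ecal(\phi)\le1\Big\}.
$$
Since $\Ecal(|\phi|)\le\Ecal(\phi)$, we may replace $|\phi|^p$ by $\phi^p$. By density, we may also take $\widehat\phi$ compactly supported. For such $\phi$ and large $\ell$, the function $\ell^{-\alpha/2}\phi(\cdot/\ell)$ is a path $h_\psi$, with $|\psi|^2\to2\Ecal(\phi)$ and $\int_\T h_\psi^p\,\d t\to\int_\R\phi^p$ as $\ell\to\infty$. So the supremum is at most $M_\infty$.
\end{proof}

\begin{lemma}\label{plateau}
Let the plateau be available, and let $d$ be the degree of $g$. Then $R$ is positive, finite and continuous on $(0,\infty)$. There are $\kappa_m,\kappa_d\in(0,\infty)$ such that $R(z)\sim\kappa_mz^{2/m}$ as $z\to0$ and $R(z)\sim\kappa_dz^{2/d}$ as $z\to\infty$.
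\end{lemma}

\begin{proof}
As $d\le q$, we have $\int_0^1|\phi|^r\le C\Ecal(\phi)^{r/2}$ for $r\le d$. With the Growth Assumption, this shows that
$$
\kappa_r=\inf\Big\{\Ecal(\phi)\colon c_r\int_0^1\phi^r\ge1\Big\}\in(0,\infty),\qquad r\in\{m,d\}.
$$
Multiples of a fixed near-minimiser give the upper bounds in the two asymptotics. The lower bounds follow because, when $\Ecal(\phi)=O(z^{2/r})$, the other monomials of $g$ contribute $o(z)$. Since $R$ is nondecreasing, it is positive and finite.

Continuity is clear if $g$ is a monomial, so let $d=p$. Let $z$ range over a compact set, and let $\phi$ be nearly optimal for $z$. Among the $n$ intervals of length $1/n$ that partition $[0,1]$, there is one, starting at $\tau_0$ say, on which $|\phi|^p$ has average at most $C$. Fix a smooth $\eta\ge0$, $\eta\ne0$, supported in $(0,1)$, and add $b\,\eta(n(\cdot-\tau_0))$ to $\phi$. This increases $\int_0^1g(\phi)$ by at least $(cb^p-Cb^{p-1})/n$, which exceeds $1/n$ for a large constant $b$. The added function has energy $b^2n^{-\alpha}\Ecal(\eta)$. Hence $\sqrt{R(z+1/n)}\le\sqrt{R(z)}+Cn^{-\alpha/2}$.
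\end{proof}

Lemma~\ref{plateau} implies that $\log R$ is uniformly continuous as a function of $\log z$. Scaling all the variables in \eqref{Jdef} by the same factor, we deduce
\begin{equation}\label{regular}
\lim_{\eps\downarrow0}\ \sup_{T,x}\frac{J_T((1+\eps)x)}{J_T(x)}=1,\qquad\sup_{T,x}\frac{J_T(2x)}{J_T(x)}<\infty .
\end{equation}

From now on, $x=x_T$, $\beta=J_T(x)$ and $a=\sqrt\beta\,T^{-\alpha/2}$. The number $a$ is the height of a plateau of cost $\beta$.

\subsection{Proof of Lemma~\ref{hyp}}

{\it Step 1: variances.} Let $D_\ell(\theta)=\int_0^\ell\e^{\ii t\theta}\,\d t$. Then
$$
w_j(\ell):=\Var\Big(\int_0^\ell H_j(X_t)\,\d t\Big)=j!\int_\R|D_\ell|^2s^{*j}\,\d\theta .
$$
We have $|D_\ell(\theta)|\le C\min\{\ell,1/|\theta|\}$. If $\T=\Z$, then $|\theta|$ is to be read here as the distance to $2\pi\Z$, and $s^{*j}$ has compact support.

If $j\alpha<1$, convolving the bound on $s$ gives $s^{*j}(\theta)\le C|\theta|^{j\alpha-1}$. If $j\alpha\ge1$, then $s^{*j}$ lies in every $L^r$ with $1\le r<\infty$, by Young's inequality, because $s\in L^r$ whenever $0\le1-1/r<\alpha$. Hence, for $\ell\ge1/2$ and any fixed $\eps>0$,
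\begin{equation}\label{wj}
w_j(\ell)\le C\ell^{2-\nu},\qquad\mbox{where }\nu=\begin{cases}j\alpha&\mbox{if }j\alpha<1,\\1-\eps&\mbox{if }j\alpha\ge1.\end{cases}
\end{equation}
For long memory, $s^{*p}$ is bounded below near $0$, and $s^{*m}$ gives mass at least $cT^{-m\alpha}$ to $[-1/T,1/T]$. Thus, in that case,
\begin{equation}\label{varlow}
v_T\ge cT,\qquad V_T\ge cT^{2-m\alpha}.
\end{equation}

{\it Step 2: the scales.} By Lemma~\ref{plateau}, $R(z)\asymp\min\{z^{2/m},z^{2/d}\}$. In \eqref{Jdef}, one variable is at least $x/3$. So \eqref{xass} and \eqref{varlow} give $\beta\to\infty$. We claim that
\begin{equation}\label{scales}
\sqrt{\beta V_T}+\beta^{p/2}\le Cx,\qquad\mbox{and, for long memory,}\quad Ta^r\le Cx\quad(m\le r\le p).
\end{equation}
Each available strategy, used alone, costs at least $\beta$. This proves the claim for short memory. For long memory, it gives $\beta v_T\le Cx^2$. It also gives $\beta^{p/2}\le Cx$ if the peak is available, and $T(a^m+a^d)\le Cx$ if the plateau is.

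The remaining bounds follow from $Ta^r=T^{1-r\alpha/2}\beta^{r/2}$. If $p\alpha<2$, then $\beta^{p/2}\le Ta^p$. If $r\alpha\ge2$, then $Ta^r\le\beta^{p/2}$. This settles $r=m$ and $r=p$, and $a^r\le a^m+a^p$ settles the other $r$. Finally, if $m=1$, then $\beta(V_T-v_T)\le C(Ta)^2$ by \eqref{wj}.

{\it Step 3: block averages.} Let $\ell_k=2^{-k}T$ for $0\le k\le k_*$, where $\ell_{k_*}\in[1,2)$. Divide $[0,T)$ at the multiples of $\ell_k$, rounded down if $\T=\Z$. These partitions are nested, and the $k$th has $2^k$ blocks with lengths in $[\ell_k/2,2\ell_k]$. For a function $h$ on $[0,T)$, let $h_k$ be the function that equals the average of $h$ on each block.

Let $h=h_\psi$ with $|\psi|\le1$. Norms are now taken over $[0,T)$. On a block $Q$ we have $\int_Q|h-h_k|^2\le|Q|^{-1}\int_Q\int_Q|h(t)-h(t')|^2\,\d t\,\d t'$. Hence \eqref{paths}, with the inequalities of Jensen and H\"older, gives
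\begin{equation}\label{blocks}
\|h-h_k\|_2^2\le C\ell_k^{1-\alpha},\qquad\|h_k\|_q\le C,\qquad\|h_k\|_\infty\le C\ell_k^{-\alpha/2}.
\end{equation}

{\it Step 4: proof of \eqref{A1}.} The first bound is part of \eqref{scales}. For the others we may assume $c_2\ne0$, so that $m\le2$. The operator $A_2/c_2$ has the quadratic form $\|h_\psi\|_2^2$ and trace $T$. The condition $h_k=0$ defines a subspace of codimension at most $2^k$. By \eqref{Lr}, \eqref{blocks} and the min-max principle, the $n$th eigenvalue is therefore at most $C(1+T/n)^{1-\alpha}$.

For short memory, this gives $\beta\|A_2\|_\op\le C\beta=o(x)$ and $\beta^3\tr A_2^4\le C\beta^3V_T=o(x^4)$. For long memory, it gives $\beta\|A_2\|_\op\le CTa^2\le Cx$ and
$$
\beta^3\tr A_2^4\le C\beta^3\big(T^{4(1-\alpha)}+T\log T\big)\le C\frac{(Ta^2)^4}\beta+Cx^{2+4/p}\log T=o(x^4).
$$
Here we used \eqref{varlow}, \eqref{scales}, $p\ge3$ and $T\le x^2$.

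{\it Step 5: proof of \eqref{A2}.} Let $2\le i<r$ and $m\le r\le p$. Put $j=r-i$, $Y(t)=H_j(X_t)$ and $\gamma=(1-(i-1)\alpha)/2$. By \eqref{kernels},
$$
\Theta_{r,i}=|c_r|\,\E\sup_{|\psi|\le1}\Big|\int_0^TYh_\psi^i\,\d t\Big| .
$$
For $h=h_\psi$, write
\begin{equation}\label{telescope}
\int_0^TYh^i\,\d t=\sum_{k=0}^{k_*}\int_0^TY_k\,(h_k^i-h_{k-1}^i)\,\d t+\int_0^TY(h^i-h_{k_*}^i)\,\d t,
\end{equation}
where $h_{-1}=0$ and $Y_k$ denotes the block average of $Y$.

By \eqref{blocks}, $\|h_k^{i-1}\|_2$ is at most $CT^\gamma$ if $2(i-1)\le q$, and at most $C\ell_k^\gamma$ otherwise. So the Cauchy--Schwarz inequality gives
$$
\|h_k^i-h_{k-1}^i\|_1\le C\ell_k^{(1-\alpha)/2}(T^\gamma+\ell_k^\gamma).
$$
For $k=0$ this follows directly from the last bound in \eqref{blocks}. Next, $\|Y_k\|_\infty$ is the largest modulus of $2^k$ variables in the $j$th chaos. The $L^n$ norm of such a variable is at most $n^{j/2}$ times its $L^2$ norm. Taking $n=k+2$ and using \eqref{wj}, we get $\E\|Y_k\|_\infty\le C(k+1)^{j/2}\ell_k^{-\nu/2}$. The expected supremum of the $k$th term in \eqref{telescope} is thus at most
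$$
C(k+1)^{j/2}\,\ell_k^{(1-\alpha-\nu)/2}(T^\gamma+\ell_k^\gamma).
$$

Apart from the factor $(k+1)^{j/2}$, this is a sum of two geometric sequences in $k$, so only the extreme scales matter. A sequence with a positive power of $\ell_k$ sums to at most $CT^{1-(i\alpha+\nu)/2}$, a multiple of its value at $k=0$. Any other sums to at most $CT^\eps(1+T^\gamma)$.

The last term in \eqref{telescope} also contributes at most $CT^\eps(1+T^\gamma)$. This follows from H\"older's inequality, since $\E\|Y\|_{1/\eps}\le CT^\eps$, $|h^i-h^i_{k_*}|\le2$ and, as above, $\|h^i-h_{k_*}^i\|_1\le C(1+T^\gamma)$.

If $j\alpha\ge1$, then $1-(i\alpha+\nu)/2\le\gamma+\eps$. So in all cases
\begin{equation}\label{Theta}
\Theta_{r,i}\le C\big(T^{1-r\alpha/2}+T^\eps+T^{\eps+\gamma}\big).
\end{equation}

We multiply by $\beta^{i/2}$, use \eqref{scales}, and take $\eps$ small. The second term gives $\beta^{i/2}T^\eps\le Cx^{1-1/p+2\eps}=o(x)$. For short memory it dominates the other two, and we are done.

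For long memory, the first term gives $Ta^r\beta^{-j/2}=o(x)$. The third gives
$$
T^\eps\sqrt{T\beta}\,a^{i-1}=T^{\eps+(1+\alpha)/2}a^i .
$$
If $a\le T^{-2\eps}$, then the left side is at most $T^{-\eps}\sqrt{T\beta}$, which is $o(x)$ by \eqref{varlow}. Otherwise the right side is at most $T^{(2p+1)\eps-(1-\alpha)/2}\,Ta^p=o(x)$.\qed

\subsection{Proof of Lemma~\ref{var}}

By \eqref{regular}, it suffices to show, for each small $\eps>0$, that
\begin{equation}\label{twosided}
J_T((1-\eps)x)-o(\beta)\le\Jcal(x)\le(1+\eps)J_T((1+\eps)x)+o(\beta).
\end{equation}
For the first inequality, we start from a pair $(\psi,y)$ with $\mu(\psi)+y\sqrt v\ge x$. We may assume that its cost is at most $\beta$. For the second, we start from a minimiser $(x_i)$ for $J_T((1+\eps)x)$. If the peak is available, we also fix $\psi_0$, admissible in \eqref{kappa}, with $\frac12|\psi_0|^2\le(1+\eps)\kappa$. If not, we put $\psi_0=0$.

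\medskip
{\it Short memory.} By \eqref{Lr} and \eqref{scales}, the terms of $\mu$ with $2\le r<p$ are $o(x)$ for shifts of norm $O(\sqrt\beta)$.

If $\sqrt\beta|A_1|=o(x)$, put $\zeta=0$. Otherwise we may assume $|A_1|\ge cx/\sqrt\beta\to\infty$, and we put $\zeta=A_1/|A_1|$. As $|A_1(\theta)|\le C\sqrt{s(\theta)}/|\theta|$, the $L^2$ mass of $\zeta$ outside any neighbourhood of $0$ tends to zero. So in both cases $\zeta\to0$ weakly and $\|h_\zeta\|_\infty\to0$. By \eqref{paths}, also $\|h_\zeta\|_p\to0$. Consequently, if $|b|+|\psi''|=O(\sqrt\beta)$ and $\la\zeta,\psi''\ra=o(\sqrt\beta)$, then
\begin{equation}\label{splitshort}
\mu(b\zeta+\psi'')=b|A_1|+c_p\int_0^Th_{\psi''}^p\,\d t+o(x).
\end{equation}

Given $(\psi,y)$, take $b=\la\zeta,\psi\ra$ and $\psi''=\psi-b\zeta$, and put
$$
x_1=(b|A_1|+y\sqrt v)_+,\qquad x_3=c_pM_\infty|\psi''|^p .
$$
By \eqref{splitshort} and Lemma~\ref{peak}, $x_1+x_3\ge x-o(x)$. Since $V_T=|A_1|^2+v$, the cost of $(x_1,x_3)$ in \eqref{Jdef} is at most $\frac12(b^2+y^2+|\psi''|^2)=\frac12(|\psi|^2+y^2)$. This proves the first inequality in \eqref{twosided}.

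Given $(x_1,x_3)$, take $(b,y)=x_1(|A_1|,\sqrt v)/V_T$ and $\psi''=x_3^{1/p}\psi_0$. By \eqref{splitshort}, the pair $(b\zeta+\psi'',y)$ is eventually admissible for $\Jcal(x)$. Its cost is at most $x_1^2/(2V_T)+(1+\eps)\kappa x_3^{2/p}+o(\beta)$. This proves the second inequality.

\medskip
{\it Long memory.} Put $g=0$ if the plateau is not available. For $\chi\in\HH$, define $\phi_\chi$ by $\widehat\phi_\chi(\xi)=\sqrt{s_0}\,|\xi|^{(\alpha-1)/2}\chi(\xi)$. Then $\Ecal(\phi_\chi)=\frac12|\chi|^2$, and every $\phi$ in \eqref{Rdef} has this form. The dilation $\Delta_T\chi(\theta)=\sqrt T\chi(T\theta)$ is unitary, and
\begin{equation}\label{dilate}
h_{\sqrt\beta\Delta_T\chi}(T\tau)=a\int_\R\e^{\ii\tau\xi}\big(T^{\alpha-1}s(\xi/T)\big)^{1/2}\chi(\xi)\,\d\xi .
\end{equation}
By dominated convergence, the square root tends to $\sqrt{s_0}\,|\xi|^{(\alpha-1)/2}$ in $L^2_{\rm loc}$.

Let $\psi'=b\sqrt\beta\Delta_T\chi$, where $b=O(1)$ and $\chi$ is fixed with compact support. Let $\psi''$ be such that $\beta^{-1/2}\Delta_T^{-1}\psi''$ is bounded and tends weakly to zero. We claim that
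\begin{equation}\label{splitlong}
\mu(\psi'+\psi'')=T\int_0^1g(ab\,\phi_\chi)+\mathbf 1_{\{p\alpha\ge2\}}\,c_p\int_0^Th_{\psi''}^p\,\d t+o(x).
\end{equation}

By \eqref{dilate}, $h_{\psi'}(T\tau)=ab\,\phi_\chi(\tau)+o(a)$ uniformly for $\tau\in[0,1]$, and $\phi_\chi$ is continuous. Likewise, for fixed $L$, the frequencies $|\theta|\le L/T$ contribute $o(a)$ to $h_{\psi''}$, uniformly on $[0,T]$. By Plancherel's theorem, the other frequencies have squared $L^2$ norm at most $C\beta(T/L)^{1-\alpha}=CL^{\alpha-1}Ta^2$. Thus $\int_0^Th_{\psi''}^2\,\d t=o(Ta^2)$. As $\int_0^T|h_{\psi''}|^q\,\d t\le C\beta^{q/2}=CTa^q$, H\"older's inequality and \eqref{paths} give
$$
\int_0^T|h_{\psi''}|^j\,\d t=\begin{cases}o(Ta^j)&\mbox{if }1\le j<q,\\O(\beta^{j/2})&\mbox{if }j\ge q.\end{cases}
$$

Now expand $\mu(\psi'+\psi'')$ into the terms $\int_0^Th_{\psi'}^{r-j}h_{\psi''}^j\,\d t$, and recall \eqref{scales}.
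\begin{itemize}
\item If $1\le j<q$, the term is $o(Ta^r)=o(x)$.
\item If $j\ge q$, it is $O(\beta^{r/2}T^{-\alpha(r-j)/2})$. This is $o(\beta^{p/2})=o(x)$ unless $j=r=p$.
\item If $j=0$, it is $T\int_0^1(ab\,\phi_\chi)^r+o(x)$.
\end{itemize}
It remains to check that $Ta^r=o(x)$ for the monomials omitted from $g$, which occur only if $p\alpha>2$. If $a\ge c$, then $Ta^r\le CTa^p=o(\beta^{p/2})$. If $a\to0$ and $r>m$, then $Ta^r=o(Ta^m)$. If $r=m$ is omitted, then $m\alpha\ge2$, and $Ta^m=T^{1-m\alpha/2}\beta^{m/2}=o(\beta^{p/2})$ because $m<p$ or $m\alpha>2$. This proves \eqref{splitlong}.

Given $(\psi,y)$, we may assume that $\beta^{-1/2}\Delta_T^{-1}\psi$ converges weakly to some $\chi_*$. Put $\psi''=\psi-\sqrt\beta\Delta_T\chi_*$, so that
$$
|\psi|^2=\beta|\chi_*|^2+|\psi''|^2+o(\beta).
$$
By \eqref{Lr} and \eqref{scales}, $\mu$ has Lipschitz constant $O(x/\sqrt\beta)$ on balls of radius $O(\sqrt\beta)$. So replacing $\chi_*$ by its restriction $\chi$ to a large fixed symmetric interval changes $\mu(\psi)$ by at most $\eps x/2$. Put
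$$
x_1=(y\sqrt v)_+,\qquad x_2=\Big(T\int_0^1g(a\phi_\chi)\Big)_+,\qquad x_3=c_pM_\infty|\psi''|^p,
$$
with $x_3=0$ if the peak is not available. By \eqref{splitlong} and Lemma~\ref{peak}, eventually $x_1+x_2+x_3\ge(1-\eps)x$. The three costs in \eqref{Jdef} are at most $\frac12y^2$, $\frac12\beta|\chi_*|^2$ and $\frac12|\psi''|^2$. This proves the first inequality in \eqref{twosided}.

Given $(x_1,x_2,x_3)$, we may assume that $x_2/T$ converges in $[0,\infty]$. There are then a fixed compactly supported $\chi$ and numbers $b=O(1)$ such that eventually
$$
T\int_0^1g(ab\,\phi_\chi)\ge(1-\eps/4)x_2,\qquad\tfrac12\beta b^2|\chi|^2\le(1+\eps)T^\alpha R(x_2/T).
$$
Indeed, compactly supported $\chi$ are dense. If the limit is $0$ or $\infty$, take multiples of a near-minimiser for $\kappa_m$ or $\kappa_d$. Otherwise take a near-minimiser for $R$ at the limit, and use the continuity of $R$. If the plateau is not available, take $b=0$.

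Put $y=x_1/\sqrt v$, $\psi'=b\sqrt\beta\Delta_T\chi$ and $\psi''=x_3^{1/p}\psi_0$. Since $\Delta_T^{-1}\psi_0\to0$ weakly, $\la\psi',\psi''\ra=o(\beta)$ and \eqref{splitlong} applies. Hence $(\psi'+\psi'',y)$ is eventually admissible for $\Jcal(x)$, and its cost obeys the second inequality in \eqref{twosided}.\qed

\subsection{Proof of Theorem~\ref{main}}

Every fixed positive multiple of $x_T$ satisfies \eqref{xass}. So Lemma~\ref{var} gives $\Jcal(zx)\sim J_T(zx)$ for each $z>0$. In particular, $\Jcal(2x)=O(\beta)$ by \eqref{regular}. By Lemma~\ref{hyp}, Proposition~\ref{reduction} applies, and it yields
$$
J_T((1-\eps)x)-o(\beta)\le-\log\P(S_T>x)\le J_T((1+\eps)x)+o(\beta).
$$
Divide by $\beta=J_T(x)$, let $T\to\infty$ and then $\eps\to0$, and use \eqref{regular}.\qed

\section{Heuristics for the excluded cases}\label{sec-open}

The condition $p\ge3$ cannot be dropped. For independent $X_t$ and $f=H_2$, Cram\'er's theorem gives the rate $\frac12(z-\log(1+z))$ at $x_T=zT$, which is not of the form \eqref{Jdef}. Here $A_2$ has of order $\beta$ eigenvalues of size $x/\beta$, and the trace condition in \eqref{A1} fails. If $p$ is even and $c_p<0$, then $f$ is bounded above and there is no peak to exploit. The case of odd $p$ and $c_p<0$ reduces to ours on replacing $X$ by $-X$.

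For long memory with $m$ even and $c_m<0$, a low plateau moves $S_T$ in the wrong direction, and the bound $Ta^m\le Cx$ in \eqref{scales} is lost. We have no result in this case. When $p\alpha<2$ and $x_T\ll T$, we expect a shift of height of order one and duration of order $x_T$ to become competitive, at a cost of order $x_T^\alpha$.

Finally, Theorem~\ref{main} concerns probabilities only. Its proof suggests that, when the optimal $x_3$ is a positive fraction of $x_T$ and $p\alpha>2$, the conditioned path has exactly one excursion of height of order $x_T^{1/p}$. We have not proved this.

\end{document}
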